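\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[scale=0.76]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title[Comon's conjecture and real Hankel tensors]{Comon's Conjecture Fails for Real Hankel Tensors\\ of Every Order}
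\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\cH_m(n)$ be the space of real Hankel tensors of order $m$ and dimension $n$. Li found a tensor in $\cH_4(4)$ whose symmetric rank exceeds its CP rank, and asked whether this can happen for $m\ne4$. We show that it happens for every $m\ge3$. First, for $m\ge5$ and $n\ge3$ the largest difference between the two ranks on $\cH_m(n)$ is exactly $n-2$; for $m=4$ it is $n-3$ or $n-2$. For $m\ge4$, the ranks agree on all of $\cH_m(n)$ if and only if $n\le2$ or $(m,n)=(4,3)$. Second, $\cH_3(n)$ contains a counterexample for every $n\ge17$; the smallest previously known real third-order counterexample, Hankel or not, has dimension $27$. Third, direct sums of our examples show that the Comon rank gap of real third-order tensors is unbounded.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Tensor ranks and Comon's conjecture}
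All ranks in this paper are taken over $\RR$. The \emph{CP rank} $\rk(T)$ is the least number of product tensors with sum $T$. For a symmetric tensor of order $m$, the \emph{symmetric rank} $s(T)$ is the least length of an expression $T=\sum_z\gamma_zv_z^{\otimes m}$. The \emph{Comon rank gap} is $s(T)-\rk(T)$, and Comon's conjecture \cite{CGLM} predicted that it vanishes.

Shitov \cite{Sh} gave a real counterexample of order four, and Wang and Seigal \cite{WS} gave one of order six. Shitov later obtained real counterexamples in all even orders and, in large dimension, in order three; see the account in \cite{Lov}. Lovitz \cite{Lov} constructed a third-order example of dimension $27$, valid over both $\RR$ and $\CC$. Li \cite{LiGap} showed that two and three copies of it have gaps two and three.

\subsection{Hankel tensors and related work}
A tensor $H\in(\RR^n)^{\otimes m}$ is \emph{Hankel} if $H_{i_1\dots i_m}=h_{i_1+\dots+i_m-m}$ for some generating sequence $(h_l)$. We write $\cH_m(n)$ for the space of these tensors and put
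\[
d=n-1,\qquad D=md,\qquad M=(m-1)d+1 .
\]
Ranks of complex Hankel tensors were studied by Nie and Ye \cite{NY}. The closest earlier work is Li's paper \cite{Li} on the real case. Its Theorems 2.1 and 2.2 say that, for $H\in\cH_m(n)$ with $m\ge3$ and any real tensor $T$ of order $m$,
\begin{equation}\label{eq:Li}
\rk(H)\le M,\qquad \rk(H)<M\ \Rightarrow\ s(H)=\rk(H),\qquad \rk(H\oplus T)=\rk(H)+\rk(T).
\end{equation}
Li also exhibits a tensor in $\cH_4(4)$ with ranks $10$ and $11$, whose direct sums have arbitrarily large gaps. Open Problem 10.1 of \cite{Li} asks whether $\rk(H)=M$ implies $s(H)=M$ when $m\ne4$ and $n\ge3$.

\subsection{Contributions}
We answer this question negatively in every order. For $m\ge5$ we find the exact maximal gap, and we obtain ternary counterexamples. For $m=3$ we lower the record dimension over $\RR$ from $27$ to $17$ and prove that the gap is unbounded. The third-order examples depend on a sufficiently small parameter, for which we give no explicit value. None of our results gives a counterexample over $\CC$.

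The quadratic defects and the splitting of a decomposition into blocks come from \cite[Sections 5 and 8]{Li}. For $m\ge4$ we combine them with Kneser's theorem for codes, due to Mirandola and Z\'emor \cite{MZ}. That theorem has been applied to powers of linear forms before \cite{LL}, \cite[Appendix J.4]{Guo}. For $m=3$, an argument in the spirit of Castelnuovo's lemma puts a short decomposition on a surface scroll. The classical syzygy of the binary cubic then obstructs its being real.

Section \ref{sec:main} states the results and Section \ref{sec:tools} collects the tools. Section \ref{sec:high} treats $m\ge4$. Sections \ref{sec:scroll} and \ref{sec:cubic} treat $m=3$, and Section \ref{sec:sums} treats direct sums. Section \ref{sec:end} lists what remains open.

\section{Main results}\label{sec:main}
Put $\gap(m,n)=\max\{s(H)-\rk(H):H\in\cH_m(n)\}$.

\subsection{The maximal gap in orders at least four}
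Let $H_\ell\in\cH_m(n)$ have generating sequence $h_l=\delta_{l,\ell}$.

\begin{theorem}[Maximal gap]\label{thm:gap}
Let $n\ge3$.
\begin{enumerate}
\item If $m\ge5$, then $\gap(m,n)=n-2$. More precisely, $\rk(H_\ell)=M$ and $s(H_\ell)=D$, where $\ell=2d$ for $m=5$ and $\ell=\lfloor D/2\rfloor$ for $m\ge6$.
\item We have $n-3\le\gap(4,n)\le n-2$ and $\gap(4,3)=0$.
\end{enumerate}
\end{theorem}

We will see that $\gap(m,n)=0$ for $n\le2$. So for $m\ge4$, Comon's conjecture holds on $\cH_m(n)$ exactly when $n\le2$ or $(m,n)=(4,3)$. Every binary symmetric tensor is Hankel, so dimension three is the least possible for any real counterexample. For instance, the quintic $10x_0^3x_2^2+30x_0^2x_1^2x_2+5x_0x_1^4$ has CP rank $9$ and symmetric rank $10$.

\subsection{A formula for the symmetric rank}
The apolar degree $r(H)$ and the apolar cost $c(H)$ are defined in Section \ref{sec:apolar}. Put $\rho(H)=\min\{r(H),\lfloor m/2\rfloor d+1\}$.

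\begin{theorem}[Symmetric rank and apolar cost]\label{thm:formula}
For $m\ge4$, $n\ge3$ and $0\ne H\in\cH_m(n)$,
\[
\min\{c(H),\ \rho(H)+(m-2)d-2\}\le s(H)\le c(H).
\]
In particular $s(H)=c(H)$ whenever $m\ge6$ and $r(H)\ge2n$.
\end{theorem}

\subsection{Order three}
Let $r=\lfloor3d/2\rfloor+1$ and $\mu=\lfloor r/2\rfloor$. Let $X$ consist of the points $\pm k\ii$ for $1\le k\le\mu$, together with $0$ if $r$ is odd. Put $w_{\pm k\ii}=\varepsilon^k$ and $w_0=1$. Let $H^\varepsilon\in\cH_3(n)$ have generating sequence $h_l=\sum_{\xi\in X}w_\xi\xi^l$.

\begin{theorem}[Third-order counterexamples and unbounded gaps]\label{thm:cubic}
Let $n\ge17$. For all sufficiently small $\varepsilon>0$,
\[
\rk(H^\varepsilon)=2n-1,\qquad s(H^\varepsilon)\ge2n .
\]
For every $k\ge1$, the direct sum of $k$ copies of $H^\varepsilon$ has CP rank $(2n-1)k$ and Comon rank gap at least $k/2$.
\end{theorem}

\section{Apolarity and decomposition blocks}\label{sec:tools}
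\subsection{Apolar notation}\label{sec:apolar}
Let $P_e$ be the space of binary forms of degree $e$ in $x,y$, and put $t=y/x$. We write $H(f_1,\dots,f_m)=L(f_1\cdots f_m)$ for $f_i\in P_d$, where $L(x^{D-l}y^l)=h_l$. A nonzero form $g$ is \emph{apolar} if $L(gP_{D-\deg g})=0$. Let $\tau(g)$ count the distinct real irreducible factors of $g$. Let $\nu(g)$ count its conjugate pairs of nonreal roots, with multiplicity. As in \cite{Li}, set
\[
\Gamma_m(g)=\deg g+(m-2)(\deg g-\tau(g))\ \ge\ \deg g+(m-2)\nu(g).
\]
Define $r(H)$ and $c(H)$ as the minima of $\deg g$ and $\Gamma_m(g)$ over real apolar forms. We use the following known facts.
\begin{enumerate}[label=(A\arabic*)]
\item For $L\ne0$ the apolar ideal is generated by two coprime forms of degrees $r(H)$ and $D+2-r(H)$. The pairing $L(ff')$ on $P_a\times P_{D-a}$ has rank $\min\{r(H),a+1,D-a+1\}$. A squarefree form is apolar if and only if $L$ is a combination of the evaluations at its roots. See \cite[Chapter 1]{IK}.
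\item If $0\ne K\subseteq P_a$, then $\deg\gcd K\le\codim K$. If also $b\ge\codim K$, then $KP_b$ consists of all multiples of $\gcd K$ of degree $a+b$. This holds over $\RR$ and $\CC$; see \cite[Lemma 4.3]{Li} and \cite[Lemma 9.8]{Har}.
\item We have $s(H)\le c(H)$, with equality if $H$ is supported on a proper subspace. Also $\Gamma_m(\operatorname{lcm}(g,g'))\le\Gamma_m(g)+\Gamma_m(g')$. See \cite[Lemmas 3.2 and 4.2, Propositions 3.5 and 4.6]{Li}.
\item A real binary form of degree $e\ge3$ has real Waring rank at most $e$, and at most $e-1$ if it has a nonreal root \cite[Theorem 2.2]{BS}. In particular $c(H)\le D$.
\end{enumerate}
By \eqref{eq:Li}, a positive gap forces $\rk(H)=M$. Since $s(H)\le D$, it follows that
\begin{equation}\label{eq:upper}
\gap(m,n)\le n-2\qquad(n\ge2).
\end{equation}

\subsection{Coordinatewise products}
Consider a sum $\sum_{z\in Z}\gamma_zv_z^{\otimes m}$ with $\gamma_z\ne0$ and $0\ne v_z\in P_d^*$. We give $\RR^Z$ the coordinatewise product and the pairing $\sum_z\gamma_z\alpha_z\beta_z$. The \emph{weight} of a vector is the size of its support. For $f\in P_d$ put $\wh f=(v_z(f))_z$, and let $V=\{\wh f:f\in P_d\}$. For $I\subseteq Z$ let $\langle I\rangle$ be the span of the $v_z$ with $z\in I$. We say that $I$ \emph{spans} if $\langle I\rangle=P_d^*$. In a shortest decomposition no two $v_z$ are proportional.

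Put $U=P_{d-1}$. For $u,u'\in U$ define
\[
\pi_z(u)=(v_z(xu),v_z(yu)),\qquad u\wedge u'=\big(\det(\pi_zu,\pi_zu')\big)_z ,
\]
and let $E$ be the span of all $u\wedge u'$. These determinants generate the ideal of the rational normal curve $C$ of evaluation functionals. Hence the sum is Hankel if and only if $E\perp V^{m-2}$. We call $z$ a \emph{node} if $v_z\in C$; equivalently, $\rank\pi_z\le1$.

A subspace of $\RR^Z$ or $\CC^Z$ is \emph{indecomposable} if it has full support and is not the direct sum of two nonzero subspaces with disjoint supports. The support of any subspace splits uniquely into \emph{components}, on each of which it is indecomposable. Kneser's theorem for codes \cite[Theorem 3.3]{MZ} gives
\begin{equation}\label{eq:kneser}
\dim ST\ge\dim S+\dim T-1\quad\text{if $ST$ is indecomposable.}
\end{equation}

The dimension bound in the next lemma is a case of \cite[Lemma 5.2]{Li}.

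\begin{lemma}[Generic kernel]\label{lem:generic}
Let $U$ be any finite-dimensional real or complex space, with finitely many jointly injective maps $\pi_z$ to a plane. Suppose the span $E$ of the vectors $u\wedge u'$ is indecomposable. Then $u\mapsto a\wedge u$ has kernel $\langle a\rangle$ for generic $a\in U$. In particular $\dim E\ge\dim U-1$.
\end{lemma}
\begin{proof}
Suppose that for generic $a$ the kernel contains some $b\notin\langle a\rangle$. Then $\pi_zb=\theta_z\pi_za$ with $\theta$ nonconstant. In a linear space of maps, every member sends the kernel of a member of maximal rank into the image of that member. Thus $\theta\,(u\wedge a)=u\wedge b\in a\wedge U$ for all $u$. So $a\wedge U$ is stable under restriction to a level set of $\theta$. One and the same level set occurs for a Zariski dense set of $a$, and this set spans $U$. Hence $E$ decomposes, a contradiction.
\end{proof}

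The \emph{blocks} of a decomposition are the components of $EV^{m-2}$. They partition the non-nodes.

\begin{lemma}[Blocks]\label{lem:blocks}
Take a shortest decomposition of $0\ne H\in\cH_m(n)$.
\begin{enumerate}
\item The subsum of each block is Hankel. The subsum over a union of nodes and nonspanning blocks, with $N_1>0$ terms in all, has apolar cost at most $N_1$. In particular $s(H)=c(H)$ if no block spans.
\item On a spanning block, $E$ is indecomposable and $\dim EV^i\ge(i+1)d-1$ for $0\le i\le m-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The relation $EV^{m-2}\perp1$ holds on each component separately, so (i) follows from (A3). A splitting of $EV^i$ would induce one of $EV^{m-2}$. So (ii) follows from Lemma \ref{lem:generic} and \eqref{eq:kneser}.
\end{proof}

\begin{lemma}[Connectivity]\label{lem:connect}
Take any decomposition of $H\in\cH_m(n)$. Let $q<m$, and let $K_1,\dots,K_q\subseteq P_d$ be nonzero subspaces with $\wh K_1\cdots\wh K_q=0$. Then $r(H)\le\sum_i\codim K_i$. In particular, if $Z$ is a union of $q$ nonspanning sets $Z_i$, then $r(H)\le\sum_i\dim\langle Z_i\rangle$.
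\end{lemma}
\begin{proof}
The functional $L$ kills $K_1\cdots K_qP_{(m-q)d}$. By (A2), $\prod_i\gcd K_i$ is apolar.
\end{proof}

\section{Orders at least four}\label{sec:high}
\subsection{The length of a spanning block}
The following argument extends \cite[Lemma 8.1]{Li}, which concerns $\cH_4(4)$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:blocks} we may assume that a shortest decomposition has a spanning block. Let it have length $N_0$ and subsum $H'$, and work on this block. Put $a=\lfloor m/2\rfloor\ge2$ and $b=m-a$. By (A1), the pairing on $V^a\times V^b$ has rank $\rho'=\rho(H')$. Its left and right kernels contain $EV^{a-2}$ and $EV^{b-2}$. Sylvester's rank inequality gives
\begin{equation}\label{eq:length}
N_0\ge\dim V^a+\dim V^b-\rho'\ge\rho'+\dim EV^{a-2}+\dim EV^{b-2}\ge\rho'+(m-2)d-2 .
\end{equation}
Since $\rho$ is the rank of a flattening, $\rho(H)\le\rho'+s(H)-N_0$. This proves the lower bound. If $m\ge6$ and $r(H)\ge2d+2$, then $\rho(H)+(m-2)d-2\ge D\ge c(H)$.
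\end{proof}

\begin{lemma}[Cost of $H_\ell$]\label{lem:monomial}
If $m\ge4$ and $(D-1)/3\le\ell\le D/2$, then $r(H_\ell)=\ell+1$ and $c(H_\ell)=D$.
\end{lemma}
\begin{proof}
The apolar ideal is $(y^{\ell+1},x^{D-\ell+1})$. Let $g=\sum g_ix^{e-i}y^i$ be apolar, with $e\le D$. Then $g_i=0$ for $\ell-(D-e)\le i\le\ell$. Suppose that $g$ has nonzero coefficients on both sides of this range. Descartes' rule of signs then gives $2\nu(g)\ge D-e$, so $\Gamma_m(g)\ge D$. Otherwise $g$ is divisible by $x^{\ell+1}$ or $y^{\ell+1}$, and $\Gamma_m(g)\ge3\ell+1\ge D$.
\end{proof}

\subsection{Order five}
\begin{proposition}\label{prop:five}
For $m=5$ and $d\ge2$ we have $s(H_{2d})=5d$.
\end{proposition}
\begin{proof}
Suppose a shortest decomposition has $N\le5d-1$ terms. By Lemmas \ref{lem:monomial} and \ref{lem:blocks} it has a spanning block. This block has length $N_0>\dim EV^3\ge4d-1$; let $H'$ be its subsum.

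Suppose $N_1=N-N_0>0$. The other terms do not span, so their sum has an apolar form $g_1$ of degree at most $N_1$. By \eqref{eq:length}, $H'$ has an apolar form $g_0$ of degree at most $2d+1-N_1$. Then $g_0g_1$ is apolar to $H_{2d}$, so it is a scalar multiple of $y^{2d+1}$. But then $\operatorname{lcm}(g_0,g_1)$ is a lower power of $y$ that is apolar, which is impossible. Hence $N_1=0$, and equality holds throughout \eqref{eq:length}:
\[
\dim E=d-1,\qquad\dim EV=2d-1,\qquad\dim V^2=3d,\qquad\dim V^3=4d .
\]

Let $d=2$. Then $Z$ lies on no conic, and it lies on a pencil of cubics. Restriction to the conic $C$ is injective on this pencil, because $Z$ spans and avoids $C$. The restrictions are apolar, so the pencil has a basis $G_1,G_2$ restricting to $xy^5,y^6$. Let $l_1,l_2$ be the linear forms restricting to $x^2,xy$. Then $l_2G_1-l_1G_2$ is the equation of $C$ times a quadric vanishing on $Z$, so it is zero. Thus $l_1\mid G_1$, whence $x^2\mid xy^5$, a contradiction.

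Let $d\ge3$. Put $E_1=E$, and let $E_{i+1}\subset E_i$ consist of the vectors vanishing at a chosen point of $\supp E_i$. The sets $Z_i=\supp E_i\setminus\supp E_{i+1}$, $1\le i\le d-1$, partition $Z$. Filtering $EV$ by the spaces $E_iV$ gives
\[
\sum_i\dim\langle Z_i\rangle\le2d-1 .
\]
If no $Z_i$ spanned, we could collect them greedily into at most three groups, each of total dimension at most $d$. Lemma \ref{lem:connect} would then give $r(H_{2d})\le2d-1$. So one $Z_i$ spans, and the others are single points. Since $E\perp V^3$, the space $E$ has no vector of weight one, so the spanning set is $Z_{d-1}$.

Thus $F=Z_1\cup\dots\cup Z_{d-3}$ has $d-3$ points, and $E$ and $EV$ map onto $\RR^F$. Let $\alpha,\beta$ be a basis of $E_{d-2}$. Then $\dim(\alpha V+\beta V)\le(2d-1)-(d-3)=d+2$, so
\[
\cG=\{(f,f')\in P_d^2:\alpha\wh{f'}=\beta\wh f\}
\]
has dimension at least $d$. For $(f,f'),(g,g')\in\cG$, the vector $\wh f\,\wh{g'}-\wh{f'}\,\wh g$ vanishes off $F$. It is orthogonal to $EV$, so it is zero. No form of degree $2d$ is apolar, hence $fg'=f'g$.

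Therefore $\cG\subseteq(p,p')P_{d-\delta}$ with $p,p'$ coprime of degree $\delta\le1$. If $\delta=1$, equality holds, and every point outside $F$ is a node. If $\delta=0$, the nonzero vector $p'\alpha-p\beta\in E$ annihilates a hyperplane of $V$, so it has weight one. Both are impossible.
\end{proof}

\subsection{Ternary quartics and completion}
\begin{proposition}\label{prop:ternary}
Every $H\in\cH_4(3)$ has $s(H)\le7$.
\end{proposition}
\begin{proof}
If $r(H)\le3$, then $c(H)\le7$. For the other cases, note the following for a real binary quartic $F$ and a linear form $p$. If $p^2\nmid F$, then $F+\lambda p^4$ has a nonreal root for all large $|\lambda|$. If $p^3\nmid F$, it has one for some $\lambda$. Its rank is then at most $3$ by (A4).

Let $r(H)=5$. A generic apolar quintic is squarefree and has a real root. So $H$ is a node power plus $F_1+F_2$, where the $F_i$ are squarefree binary quartics on two distinct real secant lines of $C$. Let $p$ be the common point of these lines. For large $\lambda$, both $F_1+\lambda p^4$ and $F_2-\lambda p^4$ have rank at most $3$.

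Let $r(H)=4$, with apolar quartic $g$. If $g$ is a product of two nonproportional real quadratics, then again $H=F_1+F_2$ on two distinct real lines through a point $p$. Unless $p^3$ divides both $F_i$, we get $s(H)\le3+4$. If it divides both, then $H$ is binary and $s(H)\le4$.

Up to a change of coordinates, the remaining cases are $g=y^4$ and $g=(x^2+y^2)^2$. By (A4), it suffices to find an equivalent Hankel tensor whose octic $l\mapsto L(l^8)$ has a nonreal root. In the first case $h_3\ne0$, and for $f=f_0+f_1t+f_2t^2$,
\[
L(f^4)=h_0f_0^4+4h_1f_0^3f_1+h_2(4f_0^3f_2+6f_0^2f_1^2)+h_3(12f_0^2f_1f_2+4f_0f_1^3).
\]
Replacing $f_2$ by $f_2+\lambda f_0$ changes only $h_0$ and $h_1$, the latter by $3\lambda h_3$. So we can arrange $h_1h_3>h_2^2$, which violates Newton's inequalities.

In the second case write $f=f_0(x^2+y^2)+2\operatorname{Re}(\zeta(x+\ii y)^2)$. Then $L(f^4)=\operatorname{Re}(\alpha\zeta^4+4\beta f_0\zeta^3)$ with $\beta\ne0$. Rescaling $f_0$ makes $|\beta|$ as large as we like. The octic $\operatorname{Re}(\alpha e^{8\ii\phi}+8\beta e^{6\ii\phi})$ then has only six real roots.
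\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The upper bounds are \eqref{eq:upper} and Proposition \ref{prop:ternary}, combined with \eqref{eq:Li}. For $m\ge6$, Theorem \ref{thm:formula} and Lemma \ref{lem:monomial} give $s(H_{\lfloor D/2\rfloor})=D$. For $m=4$ they give $s(H_{2d})\ge4d-1=M+n-3$. The case $m=5$ is Proposition \ref{prop:five}. Whenever $s(H)>M$, we have $\rk(H)=M$ by \eqref{eq:Li}.
\end{proof}

\section{Short decompositions in order three}\label{sec:scroll}
Throughout this section, $m=3$, $d\ge16$ and $j=\lfloor d/2\rfloor\ge8$. We assume that
\[
r(H)=d+1+j,\qquad c(H)>2d+1,\qquad N=s(H)\le2d+1,
\]
and we fix a shortest decomposition. By Lemma \ref{lem:blocks} some block spans. Since $E\perp V$, this block has at least $(d-1)+n=2d$ terms. At most one term lies outside it, and that term is a node. Hence
\[
E\subseteq V^\perp,\qquad d-1\le\dim E\le\dim V^\perp\le d,
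\]
and $V$ has codimension at most one in $E^\perp$. We extend scalars to $\CC$. For a subspace $W\subseteq\CC^Z$, let $W(I)$ denote its vectors supported on $I$.

\subsection{General position}
\begin{lemma}\label{lem:position}
\begin{enumerate}
\item Every nonzero vector of $V$ has weight greater than $j$. Hence any $j$ points impose independent conditions on $V^\perp$.
\item If $\dim\langle Z_2\rangle\le j-2$, then $\dim V^\perp(Z_2)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $f\ne0$, the functional $L(f\,\cdot)$ has apolar degree at least $r(H)-d=j+1$. By (A1), the matrix $H(f,\cdot,\cdot)$ has rank greater than $j$.

(ii) Put $Z_1=Z\setminus Z_2$, so that $\dim V(Z_1)\ge n-j+2$. Partition $Z_1$ into the components of $E|_{Z_1}$ and the possible node. Then $E^\perp(Z_1)$ is the direct sum of the spaces $E^\perp(I)$ over these parts.

Split the parts into two families, with unions $I$ and $I'$. Since $V$ has codimension at most one in $E^\perp$,
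\[
\dim V(I)+\dim V(I')\ge\dim V(Z_1)-1\ge n-j+1 .
\]
If both summands were nonzero, Lemma \ref{lem:connect} would bound the left side by $2n-r(H)=n-j$. So one of them is zero.

Some single part $I$ has $V(I)\ne0$. Otherwise each $E^\perp(I)$ has dimension at most one, and we could form two families with $\dim E^\perp(\cdot)\ge2$ on both, contrary to what we just proved. For this part, $V(I)$ has codimension less than $j$ in $V$. Then $I$ spans: otherwise Lemma \ref{lem:connect}, applied to $V(I)$ and one vector of $V$ vanishing on $I$, gives $r(H)<j+d$. By Lemma \ref{lem:generic}, $\dim E|_I\ge d-1$. So restriction of $V^\perp$ to $I$ has a kernel of dimension at most one.
\end{proof}

\begin{lemma}[Rank-one spaces]\label{lem:rankone}
Let $\cG\subseteq P_d^2$ have dimension greater than $n-j$. Suppose that for each $z$ the pairs $(v_z(f),v_z(f'))$, for $(f,f')\in\cG$, span at most a line. Then $fg'=f'g$ for all $(f,f'),(g,g')\in\cG$.
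\end{lemma}
\begin{proof}
Let $\mathcal M\subseteq P_{2d}$ be the span of the minors $fg'-f'g$. By hypothesis $L(\mathcal MP_d)=0$. Suppose $\mathcal M\ne0$. By (A1), a generic apolar form of degree $2d+1-j$ is squarefree and has no root in common with $\gcd\mathcal M$. Write $L$ as a combination of evaluations at its roots, and keep the roots with nonzero coefficient.

Evaluate $\mathcal M$ at these roots and take a component $I$. On $I$, the space $\mathcal M$ is orthogonal to $P_d$ for the weighted pairing. Hence $|I|>n$ and $\dim\mathcal M|_I\le|I|-n\le d-j$. On the other hand, Lemma \ref{lem:generic}, applied to the evaluations of $\cG$ on $I$, gives $\dim\mathcal M|_I\ge n-j$. This is a contradiction.
\end{proof}

\subsection{Isotropic subspaces and multipliers}
Call a subspace $J\subseteq U$ \emph{isotropic} if $J\wedge J=0$, that is, if $\dim\pi_z(J)\le1$ for all $z$.

\begin{lemma}\label{lem:isotropic}
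Some maximal isotropic subspace has dimension $k\ge2$ with $\min\{k,d-k\}\le j-2$.
\end{lemma}
\begin{proof}
Suppose not. Call $a$ \emph{resonant} if $\dim\ker(a\wedge\cdot)\ge2$. A resonant $a$ lies in an isotropic plane, so by assumption $\dim\ker(a\wedge\cdot)\ge j-1$. By Lemma \ref{lem:generic}, a generic $a$ is not resonant. If $\pi_z(a)=0$ at two points, then $\dim(a\wedge U)\le d-2$ by Lemma \ref{lem:position}(i), so $a$ is resonant.

Let $a$ be nonresonant and $b\notin\langle a\rangle$. We claim that $b-\lambda a$ is resonant for at most two values of $\lambda$. Both $a\wedge\cdot$ and $b\wedge\cdot$ induce maps $U/\langle a,b\rangle\to E/\langle a\wedge b\rangle$, and the first is injective. So the kernels of $(b-\lambda a)\wedge\cdot$, for distinct $\lambda$, are independent modulo $\langle a,b\rangle$. Each resonant value contributes dimension at least $j-2$, and $3(j-2)>d-2$. This proves the claim.

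Suppose that $(\pi_1,\dots,\pi_4):U\to\CC^8$ is onto for some four points. Let $\pi_1(a)=0$. Choose $b\notin\langle a\rangle$ with $\pi_1(b)=0$ and $\pi_i(b)=\lambda_i\pi_i(a)$ for $i=2,3,4$, with distinct $\lambda_i$. Each $b-\lambda_ia$ vanishes at two points, so $a$ is resonant by the claim. By symmetry, vanishing at any one of the four points implies resonance. Repeating the argument without the conditions at the first point shows that every $a$ is resonant. This is false.

So a maximal jointly surjective family of maps $\pi_z$ has at most three members. Its common kernel is isotropic and has codimension at most $6\le j-2$. This contradicts the assumption.
\end{proof}

\begin{lemma}[Multipliers]\label{lem:multiplier}
Let $Z'\subseteq Z$ and $z_0=|Z\setminus Z'|$. Let $\cS,T\subseteq\CC^{Z'}$ be subspaces with $\cS T\subseteq V^\perp$ after extension by zero. Assume that $\dim T\ge d-\kappa$ with $\kappa<j$, and that $\theta_0\in\cS$ is nowhere zero. For $\theta\in\cS$ put
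\[
\cG_\theta=\{(f,f')\in P_d^2:\theta_0\wh{f'}=\theta\wh f\text{ on }Z'\}.
\]
Then $\dim V\cS\le n+\kappa-z_0$ and $\dim\cG_\theta\ge n-\kappa+z_0$. There is a linear map $\theta\mapsto p_\theta$ from $\cS$ onto a space $\cL\subseteq P_\delta$ with trivial gcd, such that $p_0:=p_{\theta_0}\ne0$ and $p_0f'=p_\theta f$ on $\cG_\theta$. Every map
\[
\partial_\theta:P_{d-\delta}\to\CC^{Z'},\qquad g\mapsto\theta_0\,\wh{p_\theta g}-\theta\,\wh{p_0g},
\]
has rank at most $\eta:=\kappa-z_0-\delta$. In particular $\eta\ge0$.
\end{lemma}
\begin{proof}
The space $\theta_0T\subseteq V^\perp$ vanishes off $Z'$, so Lemma \ref{lem:position}(i) gives $z_0\le\kappa$. It also shows that $V$ injects into $\CC^{Z'}$. The two dimension bounds follow from $V\cS\perp T$.

Since $\kappa+z_0<n$, the space $\cG_\theta$ contains a nonzero pair $(f_0,f_0')$ whose entries both vanish off $Z'$. Let $(f,f')\in\cG_\theta$. At each $z\notin Z'$, impose on $\cG_\theta$ one nontrivial linear relation satisfied by $(v_z(f),v_z(f'))$. The resulting subspace contains both pairs and has dimension at least $n-\kappa$. By Lemma \ref{lem:rankone}, $f'=\varrho_\theta f$ with $\varrho_\theta=f_0'/f_0$.

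As $2\kappa<n$, the first projections of any two spaces $\cG_\theta$ meet nontrivially. So $\varrho_\theta$ is linear in $\theta$, and clearing denominators gives $p_\theta$. For generic $\theta$ the forms $p_0,p_\theta$ are coprime, so
\begin{equation}\label{eq:graph}
\cG_\theta=\{(p_0g,p_\theta g):g\in\ker\partial_\theta\}.
\end{equation}
This gives $\rank\partial_\theta\le\eta$ for generic $\theta$, and hence for all $\theta$.
\end{proof}

\subsection{The scroll}
\begin{proposition}\label{prop:scroll}
There is a real hyperplane $U_1\subset U$ with $\dim\pi_z(U_1)\le1$ for all $z$, except possibly for three collinear points. If exceptions occur, then there is no node.
\end{proposition}
\begin{proof}
It suffices to find a complex hyperplane, because it is unique and hence real. Indeed, two such hyperplanes for the same exceptional set would meet in $\ker\pi_z$ for every nonexceptional non-node $z$. This would give a nonzero vector of $V$ of weight at most four.

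Take $J$ of dimension $k$ as in Lemma \ref{lem:isotropic}. We have $k<d$, and we are done if $k=d-1$. Otherwise let $a\in J$ be generic, so that $\pi_z(a)=0$ only if $\pi_z(J)=0$. By maximality, $\ker(a\wedge\cdot)=J$. Let $Z'=\supp(a\wedge U)$; it contains no node. On $Z'$ each $u\in J$ is a multiple $u/a$ of $a$. The spaces $J/a$ and $a\wedge U$ have full support on $Z'$ and dimensions $k$ and $d-k$. Their product is $J\wedge U\subseteq E$.

Let $\cS$ be the smaller of the two spaces and $T$ the other. Then $\sigma=\dim\cS$ satisfies $2\le\sigma\le j-2$. Apply Lemma \ref{lem:multiplier} with $\kappa=\sigma$.

We record a consequence of $\eta=0$ when $\dim\cL\ge2$. For $z\in Z'$, the functional $v_z$ then kills $\cL_zP_{d-\delta}$, where $\cL_z=\{\theta_0(z)p_\theta-\theta(z)p_0:\theta\in\cS\}$. By (A2), and because $z$ is not a node,
\begin{equation}\label{eq:secant}
\dim\cL_z\ge\dim\cL-1,\qquad\deg\gcd\cL_z\ge2 .
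\end{equation}
In particular $\cL\ne P_\delta$ in this situation.

\smallskip\emph{Case 1: $\theta\mapsto p_\theta$ is not injective.}
Let $\theta'$ be generic in the kernel, with support $Z_2$. The space $\cG_{\theta'}$ consists of pairs $(f,0)$ with $\wh f=0$ on $Z_2$. Hence $\dim\langle Z_2\rangle\le\sigma$. By Lemma \ref{lem:position}(ii), the kernel is $\langle\theta'\rangle$ and $\dim T|_{Z_2}=1$. Since $Z_2$ supports a nonzero vector of $V^\perp$, it is a dependent set, and $|Z_2|\ge3$.

Apply Lemma \ref{lem:multiplier} again on $Z'\setminus Z_2$, to the vectors of $T$ vanishing on $Z_2$, with $\kappa=\sigma+1$. The spaces $\cG_\theta$ only grow, so $\cL$ is unchanged. It has dimension $\sigma-1$, so $\delta\ge\sigma-2$. The new value of $\eta$ is therefore at most $3-z_0-|Z_2|$. It follows that $z_0=0$, $|Z_2|=3$, $\eta=0$ and $\cL=P_{\sigma-2}$. By \eqref{eq:secant}, $\sigma=2$.

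We cannot have $\theta'=u/a$ with $u\in J$, since $\wh{xu}$ would have weight at most three. So $\theta'=a\wedge u'$ for some $u'$, and $\dim J=d-2$. Then $U_1=J+\langle u'\rangle$ works, with exceptional set $Z_2$.

\smallskip\emph{Case 2: the map is injective and $\eta=0$.}
Here $\dim\cL=\sigma\ge\delta$. So \eqref{eq:secant} forces $\delta=\sigma$, $z_0=0$ and $\cL_z=q_zP_{\delta-2}$, with $q_z$ quadratic. Each $v_z$ kills $q_zP_{d-2}$. Since $Z$ spans, the $q_z$ are not all proportional. If $\delta\ge3$, then by (A2) $\cL$ contains $P_\delta$ or $lP_{\delta-1}$ for some linear form $l$. This is impossible, as $\cL$ has dimension $\delta$ and trivial gcd.

Hence $\cL=\langle p_0,p_1\rangle\subset P_2$, and $q_z=p_1-\theta_zp_0$ for some $\theta\in\CC^Z$. The ring $\CC[x,y]$ is free over $\CC[p_0,p_1]$, with a basis of degrees $0,1,1,2$. So each $u\in U$ has the form $F_1(p_0,p_1)e_1+F_2(p_0,p_1)e_2$, with fixed $e_1,e_2$ and $\deg F_1+\deg F_2=d-2$. Reducing modulo $q_z$ shows that $E\subseteq\omega\,\CC[\theta]_{\le d-2}$ for a single vector $\omega$. Equality holds, because $\dim E\ge d-1$.

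Now apply Lemma \ref{lem:multiplier} to $\langle1,\theta^2\rangle$ and $\omega\,\CC[\theta]_{\le d-4}$, with $\kappa=3$. It gives $\delta\le3$ for this pair. But $(p_0^2g,p_1^2g)\in\cG_{\theta^2}$ for all $g\in P_{d-4}$, so $\delta=4$. Thus Case 2 does not occur.

\smallskip\emph{Case 3: the map is injective and $\eta\ge1$.}
Since $\delta\ge\sigma-1$, we have $\eta=1$, $z_0=0$ and $\cL=P_\delta$, with $\delta=\sigma-1\le j-3$. Take a generic $h\in P_{\delta-1}$, and let $\theta_1,\theta_2\in\cS$ correspond to $xh,yh$. These pencils span $\cS$ as $h$ varies, so $\theta_1,\theta_2$ have no common zero. For $u\in U$ put
\[
\lambda_u=\theta_1\wh{yu}-\theta_2\wh{xu}\in V\cS .
\]
We show that $u\mapsto\lambda_u$ has rank at most one. Its kernel is isotropic, so it is then the required hyperplane.

Let $\theta\in\cS$ be generic and $Y=\theta_0V+\theta V$. By \eqref{eq:graph}, $\dim Y=n+\delta+\rank\partial_\theta$. So $Y$ has codimension at most $1-\rank\partial_\theta$ in $V\cS$. It remains to see that $\lambda_u\in Y$ implies $\lambda_u\in\operatorname{im}\partial_\theta$.

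Let $\lambda_u=\theta_0\wh{f'}-\theta\wh f$. Let $K\subseteq P_{d-\delta}$ be the common kernel of $\partial_\theta,\partial_{\theta_1},\partial_{\theta_2}$; it has codimension at most three. For $g\in K$, multiplication by $\wh{p_0g}/\theta_0$ gives
\[
\wh{xhg}\,\wh{yu}-\wh{yhg}\,\wh{xu}=\wh{p_0g}\,\wh{f'}-\wh{p_\theta g}\,\wh f .
\]
Pairing with $V$ gives $L((p_0f'-p_\theta f)KP_d)=0$. By (A2), $(p_0f'-p_\theta f)\gcd K$ lies in the apolar ideal. Its degree is at most $d+\delta+3<r(H)$, so it is zero. Thus $(f,f')\in(p_0,p_\theta)P_{d-\delta}$, and $\lambda_u\in\operatorname{im}\partial_\theta$.
\end{proof}

\section{A third-order counterexample at the CP rank bound}\label{sec:cubic}
Let $d\ge16$ and $j=\lfloor d/2\rfloor$, so that $r=d+1+j$ and $\mu\ge j+4$. Put $g=\prod_{\xi\in X}(t-\xi)$, and let $\dot g$ be its derivative. We write $\|\cdot\|$ for a coefficient norm. We write $a\asymp b$ if $|a/b|$ stays bounded away from $0$ and $\infty$ along the sequence under discussion.

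\subsection{The apolar cost}
\begin{lemma}\label{lem:cost}
We have $r(H^\varepsilon)=r$. For small $\varepsilon$, every real apolar form $g_1$ satisfies $\deg g_1+\nu(g_1)\ge2d+2$. In particular $c(H^\varepsilon)\ge2d+2$.
\end{lemma}
\begin{proof}
Let $e=\deg g_1\le3d$ and $r'=3d+2-r\ge r$. By Lagrange interpolation, apolarity means that $w_\xi\dot g(\xi)g_1(\xi)=q(\xi)$ on $X$ for a real polynomial $q$ of degree at most $e-r'$. If $q=0$, then $g\mid g_1$. This proves $r(H^\varepsilon)=r$. It also proves the inequality in this case, since $r+\mu\ge(9d+1)/4$.

Suppose the inequality fails with $q\ne0$ along a sequence $\varepsilon\to0$. Pass to a subsequence on which $e$ is constant and $g_1/\|g_1\|$ and $q/\|q\|$ converge. If neither limit vanishes at $k\ii$, then $\varepsilon^k\asymp\|q\|/\|g_1\|$. This can hold for at most one $k$. Hence eventually $\nu(g_1)+(e-r')/2\ge\mu-1$. So $e+\nu(g_1)\ge r'+\mu-1\ge(9d-3)/4\ge2d+2$, a contradiction.
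\end{proof}

\subsection{A norm identity}
\begin{proposition}\label{prop:norm}
Let $\varepsilon$ be small, and suppose $s(H^\varepsilon)\le2d+1$. Then there are real polynomials $A,B,\Delta,R$, of degrees bounded in terms of $d$, with the following properties.
\begin{enumerate}
\item $A^2-\Delta B^2=Rg^2$.
\item $\Delta R$ is nonzero and has at most $j+1$ roots in the open upper half-plane.
\item $\Delta(\xi)=-w_\xi\dot g(\xi)A(\xi)$ for every $\xi\in X$ with $R(\xi)\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:cost}, Section \ref{sec:scroll} applies to a shortest decomposition. By (A4), no four of its points are collinear.

\smallskip\emph{Step 1: the surface.}
Let $U_1$ be as in Proposition \ref{prop:scroll}. Let $\cF$ be the cokernel of the map $U_1\otimes\cO(-1)\to P_d\otimes\cO$ on $\mathbb P^1$ that multiplies by the linear form vanishing at the given point. It is a globally generated bundle of rank two and degree $d-1$. We have $H^0(\cF)=P_d$ and an exact sequence
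\[
0\to\cO(-1)\to\cF\to\cO(d)\to0 .
\]
The image of $\mathbb P(\cF)$ is a rational normal scroll containing $C$. Its ideal is generated by the quadrics $u\wedge u'$ with $u,u'\in U_1$. The first map in the sequence is a section $\chi\in H^0(\cF(1))$, and $\chi$ cuts out $C$.

Let $Z_1$ be the set of nonexceptional points. Each $z\in Z_1$ gives a functional $v_z$ on a fibre $\cF_{t_z}$, with $t_z$ real. We have $\chi(z):=v_z(\chi)\ne0$ unless $z$ is a node. If there are no exceptions, put $\widetilde Z=Z$.

Otherwise, the three exceptional terms form a binary cubic $H_2$ of real rank three, on a line not contained in the scroll. The quadrics of the scroll annihilate $H^\varepsilon$ and the terms in $Z_1$, so they annihilate $H_2$. The apolar quadric of $H_2$ is unique up to scale and does not have two distinct real roots. So $H_2$ is supported on a subscheme $\Xi$ of the scroll of length two. This subscheme is a conjugate pair or a real double point.

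We check that $\Xi$ is not a double point at the vertex of a cone. In that case $\cF=\cO\oplus\cO(d-1)$, and the vertex lies on $C$. Let $\zeta\in H^0(\cF(1-d))$ cut out the contracted curve. For $f\in P_{2d-3}$, the cubic $\chi\zeta^2f$ is a sum of products $(\chi\zeta f_1)(\zeta f_2)$ of a quadric and a linear form, both vanishing at the vertex. So it kills $H_2$. It also kills $H^\varepsilon$, because it vanishes on $C$. Therefore
\[
\sum_{z\in Z_1}\gamma_z\chi(z)\zeta(z)^2f(t_z)=0\qquad(f\in P_{2d-3}).
\]
The coefficients are nonzero and $|Z_1|\le2d-2$, so no fibre contains exactly one point of $Z_1$. Thus $Z_1$ lies in at most $d-1$ fibres. Some nonzero element of $\zeta P_{d-1}\subset P_d$ then vanishes on $Z_1$, contrary to Lemma \ref{lem:position}(i).

So $\Xi$ lifts to $\mathbb P(\cF)$, and we put $\widetilde Z=Z_1+\Xi$. Let $\widetilde N$ be the length of $\widetilde Z$. Then $\widetilde N\le2d+1$, and $\widetilde N\le2d$ if $\Xi$ is present. Let $Q$ be the real form of degree $\widetilde N$ whose divisor is the pushforward of $\widetilde Z$ to $\mathbb P^1$.

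\smallskip\emph{Step 2: a binary cubic with poles.}
The map $\Sym^3P_d\to H^0(\Sym^3\cF)$ is onto. So the functional on $H^0(\Sym^3\cF)$ given by the decomposition on $\widetilde Z$ equals $\sum_Xw_\xi\mathrm{ev}_\xi^3$. By Serre duality there is a rational section $\Phi$ of $\Sym^3\cF^*\otimes\Omega^1$ whose principal parts are given by the difference of these two functionals. Thus $z$ contributes the residue $\gamma_zv_z^3$, and $\xi$ contributes $-w_\xi\mathrm{ev}_\xi^3$. The section is unique, hence real.

On the affine line, $\chi$ and $e=x^d$ form a basis of $\cF$. Put $\Phi_i=\Phi(\chi^{3-i}e^i)/dt$. The set $X$ contributes poles only to $\Phi_3$. Consider the classical covariants
\[
\mathsf H=\Phi_0\Phi_2-\Phi_1^2,\qquad\mathsf T=\Phi_0^2\Phi_3-3\Phi_0\Phi_1\Phi_2+2\Phi_1^3,
\]
and the discriminant $\mathsf D=\Phi_0^2\Phi_3^2+\cdots$, which has degree two in $\Phi_3$. They satisfy
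\[
\mathsf T^2+4\mathsf H^3=\Phi_0^2\,\mathsf D .
\]
Here $\mathsf H$ is the determinant of the quadratic form $\psi=\Phi(\chi,\cdot,\cdot)$. Since $\deg\cF=d-1$, the functions $\Phi_0$, $\mathsf H$ and $\mathsf D$ represent rational sections of $\cO(1)$, $\cO(-2d)$ and $\cO(-6d-2)$.

At a simple pole whose residue is a single cube, $\mathsf H$ has a pole of order at most one and $\mathsf D$ of order at most two. At any simple pole these orders are at most two and four. Therefore
\[
B=Q\Phi_0,\qquad p=Q\mathsf H,\qquad\Delta=Q^2g^2\mathsf D
\]
are forms, of degrees $\widetilde N+1$, $\widetilde N-2d$ and $2j+2(\widetilde N-2d)$. This remains true for a double point $\Xi$. Indeed, its principal part is a limit of the principal parts of two simple points, and regularity of these products is a local condition that passes to the limit.

Put $A=Q^2g\mathsf T$ and $R=-4p^3Q$. The syzygy gives (i), and shows that $A$ is a polynomial. If $\xi\in X$ and $Q(\xi)\ne0$, comparing leading terms gives
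\[
A(\xi)=-w_\xi\dot g(\xi)B(\xi)^2,\qquad\Delta(\xi)=w_\xi^2\dot g(\xi)^2B(\xi)^2 .
\]
This proves (iii). The form $p$ is real of degree at most one. If $\widetilde N=2d+1$, then $Q$ has only real roots and $\deg\Delta\le2j+2$. Otherwise $\nu(Q)\le1$ and $\deg\Delta\le2j$. So (ii) holds once we know that $p\ne0$ and $\Delta\ne0$.

\smallskip\emph{Step 3: nonvanishing.}
The form $\psi$ is nonzero, because the squares of at most three distinct points of a fibre are independent. Suppose $p=0$. Then $\psi$ has rank one, and its kernel is a subbundle $\cO(-b)$ given by a section $\zeta\in H^0(\cF(b))$. So $\psi$ is a nonzero rational section of $\cO(-2(d-1+b)-1)$.

Let $T$ be the number of fibres containing three non-nodes of $Z_1$, and let $\nu_0\le1$ be the number of nodes. Counting the poles of $\psi$ gives
\[
2d+2b-1\le\widetilde N-\nu_0-2T .
\]
A node occurs only when $\widetilde N=2d+1$. Hence $b+T+\nu_0\le1$, and $b+T+\nu_0\le0$ if $\widetilde N\le2d$.

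Take residues in $\psi(\zeta,\cdot)=0$. We find that $\zeta$ vanishes at every non-node of $Z_1$ outside these $T$ fibres and the fibre of $\Xi$. Multiply $\zeta$ by the equations of the $T$ fibres and of the fibre of the node, and by further linear forms if needed. If $\widetilde N\le2d$, we obtain a nonzero vector of $V$ of weight at most six, contrary to Lemma \ref{lem:position}(i).

If $\widetilde N=2d+1$, we obtain $0\ne\zeta'\in H^0(\cF(1))$ vanishing on all of $Z$. The space $H^0(\cF(-1))$ restricts on $C$ to a hyperplane $K\subset P_{d-1}$, and $L(\zeta'|_C\,KP_d)=0$. By (A2), $\zeta'|_C\gcd K$ lies in the apolar ideal. Its degree is at most $d+2<r$, so $\zeta'|_C=0$. Thus $\zeta'$ is a multiple of $\chi$, which does not vanish on $Z$. This contradiction shows that $p\ne0$.

Finally, suppose $\Delta=0$. By (i), $pQ$ is a square up to sign. So all but at most one of the roots of $Q$ have even multiplicity. Some fibre away from $X$ and $\Xi$ therefore contains exactly two points. The residue of $\Phi$ there has nonzero discriminant, so $\mathsf D\ne0$, a contradiction.
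\end{proof}

\subsection{The real obstruction}
\begin{proof}[Proof of the first part of Theorem \ref{thm:cubic}]
Suppose that $s(H^\varepsilon)\le2d+1$ along a sequence $\varepsilon\to0$, and apply Proposition \ref{prop:norm}. The scaling $(A,B,\Delta,R)\mapsto(\lambda^2A,\lambda B,\lambda^2\Delta,\lambda^4R)$ preserves its conclusions, so we may assume $\|\Delta\|=1$. Put $\Lambda=\max\{\|A\|,\|B\|\}$. On a subsequence, $\Delta$, $R/\|R\|$ and $(A,B)/\Lambda$ converge to nonzero limits.

The limit of $\Delta R/\|R\|$ has at most $j+1$ roots in the open upper half-plane. Since $\mu\ge j+4$, there are three points $\xi=k\ii$ at which it does not vanish. Fix one of them. Take a small disc around $\xi$ that contains no root of this limit and no other point of $X$.

On this disc choose convergent branches of $\sqrt\Delta$, and put $F_\pm=A\pm B\sqrt\Delta$. Then $F_+F_-=Rg^2$, and $A(\xi)\ne0$ by (iii). After passing to a subsequence and choosing the sign, we have $F_-(\xi)=0$ and $F_+(\xi)=2A(\xi)$. So $F_+$ and $F_-/g^2$ are holomorphic and have no zeros on the disc, and their product is $R$.

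After division by $\Lambda$, both functions converge locally uniformly, and at least one limit is not identically zero. By Hurwitz's theorem, such a limit does not vanish at $\xi$. Consequently
\[
A(\xi)\asymp\Lambda\qquad\text{or}\qquad A(\xi)\asymp\|R\|/\Lambda .
\]
But (iii) gives $A(k\ii)\asymp\varepsilon^{-k}$. Two of the three values of $k$ satisfy the same alternative, which is absurd. Thus $s(H^\varepsilon)\ge2d+2=2n$ for all small $\varepsilon$. By \eqref{eq:Li}, $\rk(H^\varepsilon)=2n-1$.
\end{proof}

\section{Direct sums and unbounded gaps in order three}\label{sec:sums}
Fix a small $\varepsilon$ and put $H=H^\varepsilon$. We follow the blockwise count of \cite[Section 9]{Li}. The merging of recurrences in the next proof is taken from \cite[Section 6]{Li}. The new ingredient is the use of nonreal roots through Lemma \ref{lem:cost}.

\subsection{Single-block estimates}
\begin{lemma}[Restriction bound]\label{lem:restrict}
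Let $0\ne K\subset P_d$ have codimension $\kappa\ge1$. Suppose $H(f,\cdot,\cdot)=\sum_{z\in Z}\gamma_zv_z(f)v_z^{\otimes2}$ for all $f\in K$. Then $|Z|\ge2d+\frac12-\frac32\kappa$.
\end{lemma}
\begin{proof}
We may assume $|Z|\le2d-\kappa$. The relation $\wh K\perp E$ holds separately on each node and on each component $I$ of $E$. So each such subsum defines a linear map $Y_I:K\to P_{2d}^*$, and $|I|\ge\dim\wh K|_I+\dim E|_I$. If some $I$ spans, Lemma \ref{lem:generic} gives $|I|\ge2d-\kappa$, which suffices.

Otherwise we use two facts about a nonspanning $I$. By \cite[Lemma 5.3]{Li}, the map $(\pi_z)_{z\in I}$ has rank at least $\dim\langle I\rangle$. By \cite[Lemma 4.5]{Li}, all $Y_I(u)$ vanish on the multiples of one form $f_I$ with $\deg f_I\le\dim\langle I\rangle$. With Lemma \ref{lem:generic} we get
\[
|I|\ge\deg f_I-1+\rank Y_I .
\]
This inequality survives when we merge two parts whose forms have a common factor, adding the maps and taking the least common multiple. Merge as long as possible, and discard zero maps. We obtain pairwise coprime forms $f_i$ and maps $Y_i$ of ranks $k_i\ge1$ with
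\[
\sum_iY_i(u)=L(u\,\cdot),\qquad|Z|\ge\sum_i(\deg f_i-1+k_i).
\]

Put $f=\prod f_i$ and $h=\gcd K$. Since $\deg f\le2d-\kappa$, the form $hf$ is apolar by (A2). Let $g_1$ be an apolar divisor of $hf$ of least degree. Put $h_0=\gcd(g_1,h)$ and $\alpha=\deg h_0\le\kappa$. Write $g_1/h_0=\prod p_i$ with $p_i\mid f_i$, and choose an affine chart containing all roots of $hf$.

By minimality of $g_1$, the functional $L(h_0\,\cdot)$ induces a nondegenerate pairing on $\RR[t]/(g_1/h_0)$. By the Chinese remainder theorem, $Y_i(u)$ is the $p_i$-component of $L(u\,\cdot)$. So $k_i$ is the dimension of the image of $K/h_0$ modulo $p_i$.

Let $b=\min\{\nu(g_1/h_0),\lfloor(d-\alpha+1)/2\rfloor\}$. Choose a divisor of $g_1/h_0$ that is a product of $b$ irreducible quadratics. The space $K/h_0$ has codimension $\kappa-\alpha$ in $P_{d-\alpha}$. So its image modulo this divisor has dimension at least $2b-\kappa+\alpha$. The divisor involves at most $b$ of the $p_i$, hence $\sum_i(k_i-1)\ge b-\kappa+\alpha$. Therefore
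\[
|Z|\ge\deg g_1+b-\kappa .
\]
Either $b\ge\nu(g_1)-\alpha/2$, and Lemma \ref{lem:cost} finishes the proof. Or $b\ge(d-\alpha)/2$, and $\deg g_1\ge r\ge(3d+1)/2$ finishes it.
\end{proof}

\begin{lemma}[A dimension bound]\label{lem:charge}
Suppose $H$ is a sum of $p$ powers and of symmetric tensors $G_i$ whose supports have dimensions $e_i\ge1$. Then $p+\sum_i(2e_i-\frac12)\ge2n-\frac12$.
\end{lemma}
\begin{proof}
Replace each $G_i$ with $e_i\le2$ by at most $2e_i-1$ powers. If no $G_i$ remains, then $p\ge s(H)\ge2n$. If some $e_i=n$, the claim is clear. So assume $3\le e_i<n$ for all $i$, and put $e=\sum e_i$.

If the supports of the $G_i$ do not span, apply Lemma \ref{lem:restrict} to their annihilator. It gives $p\ge2d+\frac12-\frac32e$. The claim follows, because $2e_i-\frac12\ge\frac32e_i+1$.

If they span, then $e\ge n$. Among all the summands, choose a maximal nonspanning family that contains a summand of largest support. Its span has dimension at least $n/2$. If the complementary family spans, then $p+e\ge3n/2>r$. Otherwise $p+e\ge r$ by Lemma \ref{lem:connect}. In both cases the left side of the claim is at least $p+\frac{11}6e\ge r+\frac56n\ge2n$.
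\end{proof}

\subsection{The gap}
\begin{proof}[Proof of the second part of Theorem \ref{thm:cubic}]
The CP rank of $H^{\oplus k}$ is $(2n-1)k$ by \eqref{eq:Li}. Take a shortest symmetric decomposition. Apply \cite[Lemma 5.6]{Li} in order three, with an operator acting by distinct scalars on the $k$ summands, as in \cite[Lemma 9.3]{Li}. It partitions the terms into powers lying in single summands and subsums $\bigoplus_{a\in I}G_a$ with $|I|\ge2$. If $e_a\ge1$ is the dimension of the support of $G_a$, such a subsum has length at least
\[
2\sum_{a\in I}e_a-1\ge\sum_{a\in I}\big(2e_a-\tfrac12\big).
\]
Apply Lemma \ref{lem:charge} in each of the $k$ summands and add. This gives $s(H^{\oplus k})\ge(2n-\frac12)k$.
\end{proof}

\section{Conclusions}\label{sec:end}
Comon's conjecture fails for real Hankel tensors of every order $m\ge3$. For $m\ge4$ we have found all dimensions in which it fails, and for $m\ge5$ the exact maximal gap. In order four the maximal gap is determined only to within one. In order three we have not settled the dimensions $3\le n\le16$, and our tensors with large gap are not Hankel.

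\begin{problem}
Is $\gap(4,n)=n-3$ for all $n\ge3$? What is the least $n$ with $\gap(3,n)>0$, and does $\gap(3,n)$ grow linearly with $n$?
\end{problem}

\end{document}
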